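\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\etr}{\eta_{\mathrm{tr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{\bf Two-state bounds for the contraction of quantum relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The contraction coefficient of a noisy channel is the largest fraction of relative entropy that can survive it. Two input symbols determine this coefficient for a classical channel, but for a quantum channel the known two-state bounds leave a quadratic gap. We show that two orthogonal pure states determine the coefficient of every finite-dimensional quantum channel within a factor of seven, whatever the dimension, and that an exact reduction to two-dimensional subspaces is impossible. A second bound is exact for unitarily covariant channels. It also gives the sharp constant $\tanh^2(\eps/2)$ for $\eps$-locally private quantum channels, which is the square of the previous bound and equals the classical constant. The proofs adapt a reduction to binary confounders from sensitivity analysis.

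\noindent{\bf Keywords:} Bounding factor; Contraction coefficient; Local differential privacy; Quantum channel; Strong data processing inequality.
\end{abstract}

\section{Introduction}

Many impossibility results in information theory and statistics depend on how much relative entropy can pass through a noisy channel. The largest surviving fraction, the contraction coefficient, was studied by \citet{AG} for classical channels and by \citet{LR} for quantum channels. The classical coefficient is well understood. \citet{OP} showed that two input symbols suffice to compute it, so that it lies within a factor of two of the squared Hellinger diameter of the channel. For $\eps$-locally private classical mechanisms its largest value is $\tanh^2(\eps/2)$ \citep{AZ}. The quantum coefficient has had no comparable description. Exact values are available for special families, such as unital qubit channels and erasure channels \citep{HR,HRS22}. For a general channel, the best two-state bounds that we know place it between the contraction coefficient of the trace distance and the square of that coefficient \citep{HR,HT}. Doeblin-type bounds \citep{H24} do not narrow this gap, because they also bound the trace-distance coefficient. The same gap appears under privacy, where the quantum bound is $\tanh(\eps/2)$, without the square \citep{CHR,NW}. To our knowledge the exact quantum constant has remained open, including after the refinements of \citet{NGH}.

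We determine how far the two-symbol theorem extends to quantum channels. It fails as an identity, holds within a universal factor for every channel, and holds exactly whenever one pair of inputs dominates all others. We also find the exact privacy constant. Our method comes from \citet{DV}, who bounded the bias from an unmeasured confounder of arbitrary type by retaining only the largest and smallest values of a risk function. We do the same with the eigenvalues of a quantum test.

\section{Notation and Framework for Strong Data Processing}
\label{sec:notation}

All spaces are finite-dimensional, the input dimension is $d\ge2$, and logarithms are natural. A state is a positive semidefinite matrix of unit trace. A channel $\N$ is a linear, positive, trace-preserving map, with adjoint $\N^*$; none of our bounds needs complete positivity. We write $\psi\perp\varphi$ for two orthogonal pure states, viewed as rank-one projections. A test is a matrix $M$ with $0\le M\le I$. A Hermitian matrix $Z=Z_+-Z_-$, split into its positive and negative parts, satisfies
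\begin{equation}
\label{eq:test}
\tr Z_+=\max_{0\le M\le I}\tr MZ,
\end{equation}
so $\tr Z_+$ is convex and positively homogeneous in $Z$.

The relative entropy is $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$, and is infinite unless the support of $\sigma$ contains that of $\rho$. The contraction coefficient of $\N$ is
$$
\eta(\N)=\sup_{0<D(\rho\|\sigma)<\infty}\frac{D(\N\rho\|\N\sigma)}{D(\rho\|\sigma)} .
$$
Let $\eta_2(\N)$ be the same supremum over pairs $(\rho,\sigma)$ supported in a common two-dimensional subspace, which may vary with the pair. Let $\etr(\N)$ be the supremum of $\|\N\rho-\N\sigma\|_1/\|\rho-\sigma\|_1$.

Following \citet{HRS23}, we call $\N$ $(\eps,\delta)$-locally private, for $\eps\ge0$ and $0\le\delta\le1$, if $\tr(\N\rho-e^\eps\N\sigma)_+\le\delta$ for all states $\rho$ and $\sigma$. We call it $\eps$-locally private if this holds with $\delta=0$, that is, if $\N\rho\le e^\eps\N\sigma$ for all states.

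\section{Known Reductions to Two Input States}
\label{sec:known}

For a classical channel, the theorem of \citet{OP} says that restricting the inputs to two symbols does not lower the supremum. Its weakest exact quantum analogue would be $\eta(\N)=\eta_2(\N)$. For the trace distance an exact formula does hold \citep{R94}:
$$
\etr(\N)=\max_{\psi\perp\varphi}\tr(\N\psi-\N\varphi)_+ .
$$
\citet{HRS23} extended this formula to the hockey-stick divergences $\tr(\rho-\gamma\sigma)_+$, and \citet{NGH} gave a nonlinear version for each fixed threshold $\gamma$.

These divergences are tied to the relative entropy by a theorem of \citet{F23}. In the form given by \citet{HT}, it states that all states satisfy
\begin{equation}
\label{eq:frenkel}
D(\rho\|\sigma)=\int_1^\infty\big\{\gamma^{-1}\tr(\rho-\gamma\sigma)_++\gamma^{-2}\tr(\sigma-\gamma\rho)_+\big\}\,d\gamma .
\end{equation}
Contracting the integrand by the factor $\etr(\N)$ at every threshold gives the upper half of
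\begin{equation}
\label{eq:old}
\etr(\N)^2\le\eta(\N)\le\etr(\N)
\end{equation}
\citep{HR,HT}. The two ends are far apart when the channel is very noisy.

\section{Bounds on the Contraction Coefficient From Two Input States}
\label{sec:main}

\subsection{Reduction to the Extreme Values of a Test}

\citet[Lemma A.3]{DV} considered two laws of a confounder with $dF_1/dF_0\le\gamma$, and a positive risk function $r$ with $\max r\le\kappa\min r$. They proved that
$$
\frac{\int r\,dF_1}{\int r\,dF_0}\le\frac{\gamma\kappa}{\gamma+\kappa-1}
$$
by writing both integrals as convex combinations of $\max r$ and $\min r$. No other feature of the confounder enters, and a binary confounder is the worst case.

For a channel, the input system takes the place of the confounder. An output test $M$ gives an input test $T=\N^*(M)$, which takes the place of $r$. Its smallest and largest eigenvalues, $a$ and $b$, are the acceptance probabilities of $M$ under two orthogonal pure inputs. Whether or not $T$ commutes with $Z$,
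$$
\tr TZ\le b\tr Z_+-a\tr Z_- .
$$

The difficulty is that the best test, and hence the pair of inputs, changes with the threshold in \eqref{eq:frenkel}. We deal with this in two ways. First, tests for which the ratio $b/a$ is bounded can all be charged to a single pair, and the remaining tests have a small difference $b-a$. This gives Theorem~\ref{thm:general}. Second, we can let the pair vary with the threshold and show that the resulting integral is worst for a binary input. This gives Theorem~\ref{thm:curve}.

\subsection{Two-State Parameters and the Bounding Curve}

For two states $\omega_1$ and $\omega_0$, define the Le Cam divergence
$$
\LC(\omega_1,\omega_0)=\int_0^1\Big[\tr\{(1-v)\omega_1-(1+v)\omega_0\}_++\tr\{(1-v)\omega_0-(1+v)\omega_1\}_+\Big]dv .
$$
It belongs to the family of \citet{HT}, and reduces to $\sum_i(p_i-q_i)^2/\{2(p_i+q_i)\}$ for commuting states with eigenvalues $p_i$ and $q_i$ in a common basis. Our first parameter is the Le Cam diameter of the channel,
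$$
h(\N)=\max_{\psi\perp\varphi}\LC(\N\psi,\N\varphi).
$$
A closely related quantity is the largest Holevo information, in bits, carried by two equiprobable orthogonal inputs:
$$
\chi_2(\N)=\max_{\psi\perp\varphi}\frac{D(\N\psi\|\bar\omega)+D(\N\varphi\|\bar\omega)}{2\log2},\qquad \bar\omega=\frac{\N\psi+\N\varphi}{2}.
$$

Our second parameter takes the maximum inside the integral. Define the bounding curve and twice its area by
$$
B(v)=\max_{\psi\perp\varphi}\tr\{(1-v)\N\psi-(1+v)\N\varphi\}_+,\qquad H(\N)=2\int_0^1B(v)\,dv .
$$
The curve is convex, with $B(0)=\etr(\N)$ and $B(1)=0$. Together with Lemma~\ref{lem:rep} in the Supplementary Material, this shows that
$$
\etr(\N)^2\le h(\N)\le H(\N)\le\etr(\N).
$$
The theorems below place $\eta(\N)$ between $h(\N)$ and $H(\N)$, so they refine both halves of \eqref{eq:old}. All proofs are in the Supplementary Material.

\subsection{Bounding the Coefficient of an Arbitrary Channel}

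\begin{theorem}
\label{thm:general}
Every channel satisfies
$$
h(\N)\le\eta(\N)\le7\,h(\N),\qquad \chi_2(\N)\le\eta(\N)\le10\,\chi_2(\N).
$$
The constant $7$ cannot be replaced by a number smaller than $2$.
\end{theorem}

The constants do not depend on the input or output dimension. To find the order of magnitude of $\eta(\N)$, it is therefore enough to ask how well the channel transmits one bit encoded in two orthogonal states. Theorem~\ref{thm:general} also gives $\eta_2(\N)\le\eta(\N)\le7\eta_2(\N)$. In contrast to the classical case, some loss is unavoidable here.

\begin{theorem}
\label{thm:counter}
There is a three-outcome measurement $\N$ on a three-dimensional system with $\eta_2(\N)<\eta(\N)$.
\end{theorem}

\subsection{Sharp Bounds for Covariant and Private Channels}

Call $\N$ unitarily covariant if for every unitary $U$ there is a unitary $V$ such that $\N(U\rho U^*)=V\N(\rho)V^*$ for all $\rho$.

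\begin{theorem}
\label{thm:curve}
Every channel satisfies $\eta(\N)\le H(\N)$. If one pair $\psi\perp\varphi$, taken in either order, attains $B(v)$ for all $0\le v\le1$, then
$$
\eta(\N)=\LC(\N\psi,\N\varphi).
$$
In particular, this formula holds for every orthogonal pair when $\N$ is unitarily covariant.
\end{theorem}

Local privacy is a constraint on a single point of the bounding curve. Convexity extends it to the whole curve, and Theorem~\ref{thm:curve} then gives the exact constant.

\begin{theorem}
\label{thm:private}
Every $(\eps,\delta)$-locally private channel has the sharp bound
$$
\eta(\N)\le\delta+(1-\delta)\tanh^2(\eps/2).
$$
\end{theorem}

The bound is attained in every input dimension by a binary measurement followed by the classical randomized response of \citet{KOV}. Thus neither noncommuting inputs nor quantum outputs raise the contraction coefficient allowed by a privacy constraint. For $\delta=0$, \citet{CHR} also have bounds in terms of the squared trace distance. Their coefficient is proportional to $e^{-\eps}(e^\eps-1)^2$, which has the right order for small $\eps$ but is unbounded in $\eps$.

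\subsection{Cornfield-Type Inequalities for Noisy Channels}

Read backwards, the bounds give conditions that a channel must meet to explain an observed amount of surviving information, in the manner of \citet{C59} and \citet{DV}. Suppose that $\N$ retains a fraction $0<r<1$ of the relative entropy of some pair of states. By Theorem~\ref{thm:general}, some two orthogonal inputs carry at least $r/10$ bits through $\N$. By Theorem~\ref{thm:private}, any $\kappa$ such that $\N\rho\le\kappa\N\sigma$ for all states must satisfy
$$
\kappa\ge\frac{1+r^{1/2}}{1-r^{1/2}} .
$$

\section{Illustration}

The depolarizing channel $\N\rho=\theta\rho+(1-\theta)I/d$, with $0\le\theta\le1$, is unitarily covariant. Two orthogonal inputs have commuting outputs, and Theorem~\ref{thm:curve} gives
$$
\eta(\N)=\frac{d\theta^2}{2+(d-2)\theta},
$$
which extends the known qubit value $\theta^2$ to all dimensions. For $d=4$ and $\theta=0.1$ the coefficient is $1/55$, whereas \eqref{eq:old} gives only the interval $[0.01,0.1]$. In the same way, the channel $\rho\mapsto(I-\rho^{\mathrm T})/(d-1)$ has coefficient $1/(d-1)$.

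Amplitude damping with transmissivity $0<\theta<1$ is not unitarily covariant. It maps the Bloch vector $(x,y,z)$ to $(\theta^{1/2}x,\theta^{1/2}y,\theta z+1-\theta)$, and \eqref{eq:old} gives $\theta\le\eta(\N)\le\theta^{1/2}$. Formula \eqref{eq:qubit} in the Supplementary Material shows that an equatorial pair attains
$$
h(\N)=\frac{\theta}{2(1-\theta)}\log\frac{2-\theta}{\theta},
$$
so $\eta(\N)$ has exact order $\theta\log(1/\theta)$ as $\theta\to0$. Any two outputs have fidelity $1-O(\theta)$. Hence Theorem~\ref{thm:general} would be false if $h(\N)$ were replaced by the squared Bures diameter, although that is a natural analogue of the classical Hellinger diameter.

Finally, consider testing $\rho$ against $\sigma$ with prior probability $p\le1/2$ and error probability $p/4$. \citet{CHR} showed that this requires at least $3p\log(1/p)/(16J)$ copies, where $J=pD(\rho\|\bar\rho)+(1-p)D(\sigma\|\bar\rho)$ and $\bar\rho=p\rho+(1-p)\sigma$. When every copy passes through an $\eps$-locally private channel, they multiplied this bound by $\coth(\eps/2)$. Theorem~\ref{thm:private} raises the multiplier to $\coth^2(\eps/2)$. At $\eps=1$ it increases from $2.16$ to $4.68$.

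\section{Discussion}

\citet{HT} showed that their $f$-divergences have the same contraction coefficient for all operator convex $f$, so our theorems also apply to those divergences. In the Supplementary Material we go beyond operator convexity, and show that the quantum and classical privacy constants coincide for every twice continuously differentiable convex $f$. We make no claim about the Petz or sandwiched R\'enyi divergences.

We have not found the best constant in Theorem~\ref{thm:general}; it lies between $2$ and $7$. The theorem is also not an efficient algorithm, since $h(\N)$ is a maximum over pairs of states.

Our bounds concern a channel acting alone. Applications to quantum networks use conditional coefficients, which allow a quantum reference system \citep{HGNW}. There the numbers $a$ and $b$ would have to be replaced by operators on the reference, and we do not know whether a dimension-free two-state bound survives.

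\newpage
\begin{center}
{\bf\Large Supplementary Material}
\end{center}

We collect four lemmas in Appendix A and use them in Appendix B to prove Theorems~\ref{thm:general}, \ref{thm:curve} and \ref{thm:private}. Appendix C constructs the measurement of Theorem~\ref{thm:counter}. Appendix D treats other divergences.

\setcounter{equation}{0}
\setcounter{section}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\thesection}{Appendix~\Alph{section}}

\section{Lemmas}

Call $(\sigma,X)$ admissible if $\sigma$ is a state, $X$ is Hermitian with $\tr X=0$, and $-c\sigma\le X\le c\sigma$ for some $c$. By positivity, $(\N\sigma,\N X)$ is then admissible too. Define
\begin{equation}
\label{eq:g}
m_\pm(u)=\tr(\pm X-u\sigma)_+,\qquad g_\sigma(X)=2\int_0^\infty\{m_+(u)+m_-(u)\}\,du .
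\end{equation}
A change of variable shows that $g_\sigma(sX)=s^2g_\sigma(X)$ for real $s$. For states $\omega_1$ and $\omega_0$, put $\bar\omega=(\omega_1+\omega_0)/2$ and $Y=(\omega_1-\omega_0)/2$. Since $(1-v)\omega_1-(1+v)\omega_0=2(Y-v\bar\omega)$ and $-\bar\omega\le Y\le\bar\omega$,
\begin{equation}
\label{eq:lcg}
\LC(\omega_1,\omega_0)=g_{\bar\omega}(Y).
\end{equation}

The first two lemmas restate known facts \citep{LR,HT} in the form that we need.

\begin{lemma}
\label{lem:rep}
For every admissible pair there is a bounded real random variable $L$ with mean zero such that $m_\pm(u)=E(\pm L-u)_+$ for all real $u$. Moreover, $g_\sigma(X)=E(L^2)\ge\|X\|_1^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
The function $m_+$ is convex, equals $-u$ for $u\le-c$, and vanishes for $u\ge c$. Its second derivative is therefore the law of a variable $L\in[-c,c]$ with $m_+(u)=E(L-u)_+$. Taking $u=-c$ gives $E(L)=0$. Next, $m_-(u)=m_+(-u)-u=E(-L-u)_+$. Integrating over $u\ge0$ gives $g_\sigma(X)=E(L^2)$, and $\|X\|_1=m_+(0)+m_-(0)=E|L|$.
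\end{proof}

Let $\Lambda(x,y)=(x-y)/(\log x-\log y)$ be the logarithmic mean, with $\Lambda(x,x)=x$.

\begin{lemma}
\label{lem:local}
Let $(\sigma,X)$ be admissible. In an eigenbasis of $\sigma$ on its support, with eigenvalues $p_i$,
\begin{equation}
\label{eq:bkm}
g_\sigma(X)=\sum_{i,j}\frac{|X_{ij}|^2}{\Lambda(p_i,p_j)} .
\end{equation}
For every channel, $\eta(\N)$ is the supremum of $g_{\N\sigma}(\N X)/g_\sigma(X)$ over admissible pairs with $X\ne0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $t>0$ be such that $\sigma+tX$ is a state. In \eqref{eq:frenkel}, substitute $\gamma=1+tu$ in the first term and $\gamma^{-1}=1-tu$ in the second, to obtain
\begin{equation}
\label{eq:path}
D(\sigma+tX\|\sigma)=t^2\int_0^\infty\frac{m_+(u)}{1+tu}\,du+t^2\int_0^{1/t}\frac{m_-(u)}{1-tu}\,du .
\end{equation}
Because $m_\pm(u)=0$ for $u\ge c$, this is $t^2g_\sigma(X)/2+o(t^2)$ as $t\to0$. On the other hand, $D(\sigma+tX\|\sigma)$ and its first derivative vanish at $t=0$. By the formula for the derivative of the matrix logarithm, its second derivative at $t$ is the right-hand side of \eqref{eq:bkm} evaluated at $\sigma+tX$. This proves \eqref{eq:bkm}. Applying the expansion to the input and the output shows that $\eta(\N)$ is at least the stated supremum.

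Conversely, let $D(\rho\|\sigma)<\infty$ and $X=\rho-\sigma$. The pair $(\sigma+tX,X)$ is admissible for $0\le t<1$, and Taylor's formula gives
$$
D(\rho\|\sigma)=\int_0^1(1-t)\,g_{\sigma+tX}(X)\,dt .
$$
The same identity holds for the outputs. Comparing the two integrands completes the proof.
\end{proof}

We will use \eqref{eq:bkm} for a qubit. Let $\sigma$ have a Bloch vector of length $r<1$, and let $X$ have coefficient vector $w$ in the Pauli matrices. Write $w_\parallel$ and $w_\perp$ for the lengths of the components of $w$ along and across the Bloch vector. Then
\begin{equation}
\label{eq:qubit}
g_\sigma(X)=4\Big\{\frac{w_\parallel^2}{1-r^2}+w_\perp^2\,\alpha(r)\Big\},\qquad 1+\frac{r^2}{3}\le\alpha(r)=\frac{\artanh r}{r}\le\frac1{1-r^2}.
\end{equation}

The next lemma is the operator form of the extreme-value argument of \citet{DV}. Maximizing \eqref{eq:two} over $M$ gives the fixed-threshold inequality of \citet{NGH}. For Theorem~\ref{thm:general} we need to keep the eigenvalues of the individual test.

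\begin{lemma}
\label{lem:two}
Let $M$ be an output test, and let $a$ and $b$ be the smallest and largest eigenvalues of $T=\N^*(M)$. There is a pair $\psi\perp\varphi$ such that every Hermitian $Z$, with $x=\tr Z_+$ and $y=\tr Z_-$, satisfies
\begin{equation}
\label{eq:two}
\tr M\N(Z)\le bx-ay\le\tr(x\N\psi-y\N\varphi)_+ .
\end{equation}
Moreover,
\begin{equation}
\label{eq:ab}
(b-a)^2\le2(a+b)\,h(\N).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Take orthogonal eigenstates $\psi$ and $\varphi$ of $T$ for $b$ and $a$, so that $b=\tr M\N\psi$ and $a=\tr M\N\varphi\ge0$. The first inequality in \eqref{eq:two} follows from $aI\le T\le bI$, and the second from \eqref{eq:test}. If $b=0$, then \eqref{eq:ab} is trivial. Otherwise, \eqref{eq:test} gives
$$
h(\N)\ge\LC(\N\psi,\N\varphi)\ge\int_0^1\{(1-v)b-(1+v)a\}_+\,dv=\frac{(b-a)^2}{2(a+b)} .
$$
\end{proof}

The last lemma is the source of the square in Theorem~\ref{thm:private}.

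\begin{lemma}
\label{lem:square}
Let $L$ be bounded with mean zero, let $0\le k\le1$, and put $q=(1-k)/2$. Then
\begin{equation}
\label{eq:square}
2\int_0^\infty\Big[\{kE(L-u)_+-qu\}_++\{kE(-L-u)_+-qu\}_+\Big]du\le k^2E(L^2).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
For $k=1$ the two sides are equal. For $k<1$, the functions $kE(\pm L-u)_+-qu$ are continuous, nonnegative at $u=0$, and strictly decreasing to $-\infty$. Let $c_\pm\ge0$ be their zeros, and let $\ell=\max\{-c_-,\min(L,c_+)\}$. Considering the sign of $L$ gives
$$
2\int_0^{c_+}(L-u)_+\,du+2\int_0^{c_-}(-L-u)_+\,du=2L\ell-\ell^2 .
$$
The left-hand side of \eqref{eq:square} is therefore
\begin{align}
&2kE(L\ell)-kE(\ell^2)-q(c_+^2+c_-^2)\nonumber\\
&\qquad\le k^2E(L^2)+\var(\ell)-kE(\ell^2)-q(c_+^2+c_-^2)\label{eq:s1}\\
&\qquad\le k^2E(L^2)+(1-k)\{\var(\ell)-(c_+^2+c_-^2)/2\}\label{eq:s2}\\
&\qquad\le k^2E(L^2).\label{eq:s3}
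\end{align}
Here \eqref{eq:s1} uses $E(L\ell)=E\{L(\ell-E\ell)\}$ and $2xy\le x^2+y^2$, and \eqref{eq:s2} uses $\var(\ell)\le E(\ell^2)$. For \eqref{eq:s3}, a variable in $[-c_-,c_+]$ has variance at most $(c_++c_-)^2/4\le(c_+^2+c_-^2)/2$.
\end{proof}

\section{Proofs of the Bounds in Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $h=h(\N)$. For $\psi\perp\varphi$, take $\sigma=(\psi+\varphi)/2$ and $X=(\psi-\varphi)/2$. By \eqref{eq:lcg}, $g_\sigma(X)=1$ and $g_{\N\sigma}(\N X)=\LC(\N\psi,\N\varphi)$. Lemma~\ref{lem:local} gives $h\le\eta(\N)$.

For the upper bound, fix an admissible pair $(\sigma,X)$ with $X\ne0$. Write $X=\tau(\rho_+-\rho_-)$, where $\tau=\|X\|_1/2$ and $\rho_\pm=X_\pm/\tau$ are states with orthogonal supports. Put $\bar\rho=(\rho_++\rho_-)/2$. The spectral decompositions of $\rho_+$ and $\rho_-$ express $(\rho_+,\rho_-)$ as a mixture of pairs $\psi\perp\varphi$. Because $\LC$ is jointly convex, $\LC(\N\rho_+,\N\rho_-)\le h$. Hence \eqref{eq:lcg} and Lemma~\ref{lem:rep} give
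\begin{equation}
\label{eq:onepair}
g_{\N\bar\rho}(\N X)=4\tau^2\,\LC(\N\rho_+,\N\rho_-)\le h\|X\|_1^2\le h\,g_\sigma(X).
\end{equation}

Now fix $u\ge0$ and an output test $M$, with $T$, $a$ and $b$ as in Lemma~\ref{lem:two}. If $b\le3a$, then $\tr T\sigma\ge a\ge b/3\ge\tr T\bar\rho/3$, and so
\begin{equation}
\label{eq:case1}
\tr M\N(X-u\sigma)\le\tr M\N\{X-(u/3)\bar\rho\}\le\tr\{\N X-(u/3)\N\bar\rho\}_+ .
\end{equation}
If $b>3a$, then $a+b<2(b-a)$, and \eqref{eq:ab} gives $b-a\le4h$. The positive and negative parts of $X-u\sigma$ have traces $m_+(u)$ and $m_+(u)+u$. By \eqref{eq:two},
\begin{equation}
\label{eq:case2}
\tr M\N(X-u\sigma)\le(b-a)\,m_+(u)-au\le4h\,m_+(u).
\end{equation}
The right-hand sides of \eqref{eq:case1} and \eqref{eq:case2} are nonnegative and do not depend on $M$. Maximizing over $M$, and repeating the argument for $-X$, we obtain
$$
\tr(\pm\N X-u\N\sigma)_+\le\tr\{\pm\N X-(u/3)\N\bar\rho\}_++4h\,m_\pm(u).
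$$
Add the two inequalities and integrate over $u\ge0$. By \eqref{eq:g} and \eqref{eq:onepair},
$$
g_{\N\sigma}(\N X)\le3\,g_{\N\bar\rho}(\N X)+4h\,g_\sigma(X)\le7h\,g_\sigma(X).
$$
Lemma~\ref{lem:local} now gives $\eta(\N)\le7h$.

We turn to the Holevo information. For $\psi\perp\varphi$, both states have relative entropy $\log2$ with respect to their average, so $\chi_2(\N)\le\eta(\N)$. Apply \eqref{eq:path} with $t=1$ to the pairs $(\bar\omega,Y)$ and $(\bar\omega,-Y)$ in \eqref{eq:lcg}. With $m_\pm$ defined from $(\bar\omega,Y)$,
$$
D(\omega_1\|\bar\omega)+D(\omega_0\|\bar\omega)=2\int_0^1\frac{m_+(u)+m_-(u)}{1-u^2}\,du\ge\LC(\omega_1,\omega_0).
$$
Thus $h\le(2\log2)\chi_2(\N)$, and $\eta(\N)\le(14\log2)\chi_2(\N)\le10\chi_2(\N)$.

Finally, consider the qubit channel that measures in the standard basis and outputs the distribution $(1,0)$ on outcome $0$ and $(1-s,s)$ on outcome $1$, where $0<s<1$. By convexity the basis states attain $h=s/(2-s)$. For $\sigma=\mathrm{diag}(1-p,p)$ and $X=\mathrm{diag}(-1,1)$, the ratio in Lemma~\ref{lem:local} is $s(1-p)/(1-sp)$, which tends to $s$ as $p\to0$. Hence $\eta(\N)/h\ge2-s$, and $s$ can be arbitrarily small.
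\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
On $[0,1]$ the function $B$ is nonnegative, convex and Lipschitz, with $B(1)=0$. Let $\nu$ be the finite measure on $(0,1]$ that equals $B''$ on $(0,1)$ and has mass $-B'(1-)$ at $1$. Then
\begin{equation}
\label{eq:nu}
B(v)=\int(k-v)_+\,\nu(dk),\qquad H(\N)=\int k^2\,\nu(dk).
\end{equation}
Fix an admissible pair $(\sigma,X)$ and $u>0$. Put $s=m_+(u)+u/2$ and $v=u/(2s)\in(0,1]$. The positive and negative parts of $X-u\sigma$ have traces $s(1-v)$ and $s(1+v)$. Therefore
\begin{align}
\tr(\N X-u\N\sigma)_+&\le sB(v)\label{eq:c1}\\
&=\int\{k\,m_+(u)-(1-k)u/2\}_+\,\nu(dk),\label{eq:c2}
\end{align}
by maximizing \eqref{eq:two} over $M$ for \eqref{eq:c1}, and by \eqref{eq:nu} for \eqref{eq:c2}. The same bound holds for $-X$, with $m_-$ in place of $m_+$. Add the two bounds, integrate over $u$, and exchange the order of integration. With $L$ from Lemma~\ref{lem:rep}, Lemma~\ref{lem:square} yields
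$$
g_{\N\sigma}(\N X)\le\int k^2E(L^2)\,\nu(dk)=H(\N)\,g_\sigma(X).
$$
By Lemma~\ref{lem:local}, $\eta(\N)\le H(\N)$.

If one pair attains $B(v)$ in both orders for every $v$, then $H(\N)=\LC(\N\psi,\N\varphi)\le h(\N)\le\eta(\N)$, so all these quantities are equal. Any ordered pair of orthogonal pure states can be mapped to any other by a unitary. For a unitarily covariant channel, every ordered pair therefore attains $B(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
Extend $B$ to $[-1,1]$ by its defining formula. It remains convex. The identity $\tr Z_+=\tr Z+\tr(-Z)_+$, with $\psi$ and $\varphi$ exchanged, gives
\begin{equation}
\label{eq:sym}
B(-v)=B(v)+2v .
\end{equation}
Put $\lambda=\tanh(\eps/2)$, so that $(1+\lambda)/(1-\lambda)=e^\eps$. Privacy gives $B(\lambda)\le\delta(1-\lambda)$, and \eqref{eq:sym} gives $B(-\lambda)\le\delta(1-\lambda)+2\lambda$. Convexity on $[-\lambda,\lambda]$ and on $[\lambda,1]$ then implies
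\begin{equation}
\label{eq:Bpriv}
B(v)\le\delta(1-v)+(1-\delta)(\lambda-v)_+\qquad(0\le v\le1).
\end{equation}
This is the known bound on the hockey-stick divergences of a private channel \citep{KOV,NGH}. Integrating it gives $H(\N)\le\delta+(1-\delta)\lambda^2$, and Theorem~\ref{thm:curve} gives the stated inequality.

For sharpness, consider the distribution
\begin{equation}
\label{eq:rr}
\omega_1=\big(\delta,\ (1-\delta)(1+\lambda)/2,\ (1-\delta)(1-\lambda)/2,\ 0\big),
\end{equation}
and let $\omega_0$ have the same entries in reverse order. For a projection $P\ne0,I$, define $\N\rho=\tr(P\rho)\,\omega_1+\{1-\tr(P\rho)\}\,\omega_0$. For any two inputs, the two middle letters have probability ratios at most $e^\eps$, and the outer letters have total mass $\delta$. Thus $\N$ is $(\eps,\delta)$-locally private. By Theorem~\ref{thm:general}, $\eta(\N)\ge\LC(\omega_1,\omega_0)=\delta+(1-\delta)\lambda^2$.
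\end{proof}

\section{Failure of the Exact Reduction}

We use a weak measurement, for which the best two-dimensional inputs can be located approximately. Tilting the reference state by an angle $s$ out of their subspace then gains order $s$ at the output and costs only order $s^2\log(1/s)$ at the input.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
On $\mathbb C^3$ with basis $\ket0,\ket1,\ket2$, let $G=\mathrm{diag}(1,-1,0)$ and $K=\ket0\bra2+\ket2\bra0$. Put
$$
(A_1,A_2,A_3)=(K+4G,\ K-4G,\ -K),\qquad (w_1,w_2,w_3)=(1/4,\ 1/4,\ 1/2).
$$
We have $\|A_j\|\le5$ and $\sum_jw_jA_j=0$. For $0<t\le1/10$, the matrices $w_j(I+tA_j)$ therefore form a measurement. Let $\N_t$ send a state to the diagonal matrix of its outcome probabilities. By \eqref{eq:bkm},
$$
F(\sigma,X):=g_{\N_t\sigma}(\N_tX)=t^2\sum_j\frac{w_j(\tr A_jX)^2}{1+t\tr A_j\sigma}\le\frac{t^2Q(X)}{1-5t},
$$
where $Q(X)=\sum_jw_j(\tr A_jX)^2=8(\tr GX)^2+(\tr KX)^2$. Write $R=F/g$, and normalize $X$ so that $\|X\|_1=2$.

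First, we show that $Q(X)\le32$, with equality only for $X=\pm G$. For a state $\rho$, put $x=|\tr G\rho|\le1-\rho_{22}$. Then $(\tr K\rho)^2\le4\rho_{00}\rho_{22}\le4(1-x)$, so $Q(\rho)\le8x^2+4(1-x)\le8$. Equality requires $x=1$, that is, $\rho=\ket0\bra0$ or $\rho=\ket1\bra1$. The claim follows because $X$ is a difference of two orthogonal states and $Q^{1/2}$ is a seminorm.

Second, we locate the nearly optimal pairs of rank two. Apply Lemma~\ref{lem:local} to each two-dimensional subspace. It shows that $\eta_2(\N_t)$ is the supremum of $R$ over admissible pairs in which $\sigma$ has rank two. Since $R(G^2/2,G)=8t^2$, it suffices to consider such pairs with $R\ge8t^2$; call them good. For a good pair, let $r$ be the Bloch length of $\sigma$ within its support. By \eqref{eq:qubit}, $g_\sigma(X)\ge4\alpha(r)\ge4$, and hence
$$
32\,\alpha(r)\le\frac{Q(X)}{1-5t},\qquad 32t^2\le F(\sigma,X)\le64t^2 .
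$$
By the first step and compactness, $r\to0$ and $X\to\pm G$ as $t\to0$, uniformly over good pairs. Changing the sign of $X$ if necessary, assume $X\to G$. Write $X=ee^*-ff^*$, with $(e,f,\xi)$ an orthonormal basis. We can choose the phases so that $e\to\ket0$ and $\xi\to\ket2$. The support projection of $\sigma$ is $X^2$, so $\sigma\to G^2/2$. From now on, take $t$ small enough that the nonzero eigenvalues of $\sigma$ are at least $1/4$.

Third, we perturb $\sigma$ and keep $X$ fixed. Let $\Gamma=e\xi^*-\xi e^*$ and $U_s=\exp(s\Gamma)$. For $0<s\le1/4$, define the positive definite state
$$
\sigma_s=U_s\{(1-s^2)\sigma+s^2\xi\xi^*\}U_s^*=\sigma+s[\Gamma,\sigma]+O(s^2).
$$
Here and below, the implied constants and $C$ are absolute. Taylor's formula gives
$$
F(\sigma_s,X)=F(\sigma,X)-st^3\sum_j\frac{w_j(\tr A_jX)^2\tr(A_j[\Gamma,\sigma])}{(1+t\tr A_j\sigma)^2}+O(s^2).
$$
As $t\to0$, we have $[\Gamma,\sigma]\to-K/2$ uniformly over good pairs. The three values of $(\tr A_jX)^2$ tend to $(64,64,0)$ and those of $\tr(A_j[\Gamma,\sigma])$ to $(-1,-1,1)$, so the sum tends to $-32$. Fix $t$ so small that the sum is at most $-16$ for all good pairs. Then
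\begin{equation}
\label{eq:gain}
F(\sigma_s,X)\ge F(\sigma,X)\,(1+st/4-Cs^2/t^2).
\end{equation}

By unitary invariance, $g_{\sigma_s}(X)$ is the form \eqref{eq:bkm} at the state $(1-s^2)\sigma+s^2\xi\xi^*$ and the matrix
$$
U_s^*XU_s=(X-\sin^2\!s\;ee^*)+\sin s\cos s\,(e\xi^*+\xi e^*)+\sin^2\!s\;\xi\xi^* .
$$
The three terms occupy different blocks, so their contributions add. The first contributes $g_\sigma(X)+O(s^2)$. The second contributes $O\{s^2\log(1/s)\}$, because $1/\Lambda\{(1-s^2)p,s^2\}=O\{\log(1/s)\}$ for $1/4\le p\le1$. The third contributes $s^{-2}\sin^4s\le s^2$. Since $g_\sigma(X)\ge4$,
\begin{equation}
\label{eq:cost}
g_{\sigma_s}(X)\le g_\sigma(X)\{1+Cs^2\log(1/s)\}.
\end{equation}
By \eqref{eq:gain} and \eqref{eq:cost}, a sufficiently small $s$ gives $R(\sigma_s,X)\ge\beta R(\sigma,X)$ with the same $\beta>1$ for all good pairs. Lemma~\ref{lem:local} yields $\eta(\N_t)\ge\beta\,\eta_2(\N_t)>\eta_2(\N_t)$.
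\end{proof}

\section{Extension to Other Divergences}

Let $f$ be convex and twice continuously differentiable on $(0,\infty)$, with $f(1)=0$. The $f$-divergence of \citet{HT} can be written as
$$
D_f(\rho\|\sigma)=\int_0^\infty f''(\gamma)\,e_\gamma(\rho,\sigma)\,d\gamma,\qquad e_\gamma(\rho,\sigma)=\tr(\rho-\gamma\sigma)_+-(1-\gamma)_+\ge0 .
$$
Let $\eta_f(\N)$ be the smallest constant such that $D_f(\N\rho\|\N\sigma)\le\eta_f(\N)D_f(\rho\|\sigma)$ whenever $D_f(\rho\|\sigma)<\infty$. Given states $\omega_1$ and $\omega_0$, let $\W$ be the channel with classical binary input that sends $(p,1-p)$ to $p\omega_1+(1-p)\omega_0$.

\begin{theorem}
\label{thm:f}
Suppose that $\tr(x\N\psi-y\N\varphi)_+\le\tr(x\omega_1-y\omega_0)_+$ for all $\psi\perp\varphi$ and all $x,y\ge0$. Then $\eta_f(\N)\le\eta_f(\W)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
First let $\rho$ and $\sigma$ be positive definite, and take $L$ from Lemma~\ref{lem:rep} for $X=\rho-\sigma$. Then $L>-1$, because $\rho$ dominates a positive multiple of $\sigma$. We use the standard decomposition of a mean-zero law into two-point laws, familiar from the Skorokhod embedding. If $\pi$ is the law of $L$, give the mean-zero law on $l_0<0<l_1$ the weight $(l_1-l_0)\pi(dl_0)\pi(dl_1)/E(L_+)$, and give the remaining weight to the point mass at zero. Write $L_z$ for the components and $\mu(dz)$ for the mixing law.

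A component with probabilities $(q,1-q)$ at $(l_1,l_0)$ defines binary distributions $Q_z=(q,1-q)$ and $P_z=(q(1+l_1),(1-q)(1+l_0))$. For the point mass, take $P_z=Q_z=(1/2,1/2)$. Fix $\gamma>0$, and put $u=\gamma-1$, $x_z=E(L_z-u)_+$ and $y_z=E(u-L_z)_+$. By construction,
\begin{equation}
\label{eq:in}
e_\gamma(\rho,\sigma)=\int e_\gamma(P_z,Q_z)\,\mu(dz).
\end{equation}
The positive and negative parts of $\rho-\gamma\sigma$ have traces $\int x_z\,\mu(dz)$ and $\int y_z\,\mu(dz)$. By Lemma~\ref{lem:two}, the hypothesis and Jensen's inequality,
$$
\tr(\N\rho-\gamma\N\sigma)_+\le\int\tr(x_z\omega_1-y_z\omega_0)_+\,\mu(dz)=\int\tr(\W P_z-\gamma\W Q_z)_+\,\mu(dz).
$$
To check the last equality, note that the two matrices coincide when $l_0<u<l_1$. Otherwise both are semidefinite with trace $1-\gamma$. Subtract $(1-\gamma)_+$, integrate against $f''$, and use \eqref{eq:in} to obtain
$$
D_f(\N\rho\|\N\sigma)\le\int D_f(\W P_z\|\W Q_z)\,\mu(dz)\le\eta_f(\W)\,D_f(\rho\|\sigma).
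$$
For general states, mix both $\rho$ and $\sigma$ with $I/d$, using a common weight that tends to zero. Joint convexity shows that the input divergence does not increase, and Fatou's lemma gives the limit for the output.
\end{proof}

For a unitarily covariant channel, we can take $\omega_1$ and $\omega_0$ to be the outputs of any two orthogonal pure states. Then $\W$ is a restriction of $\N$, so $\eta_f(\N)=\eta_f(\W)$. For an $(\eps,\delta)$-locally private channel, the pair in \eqref{eq:rr} satisfies the hypothesis by homogeneity, \eqref{eq:sym} and \eqref{eq:Bpriv}, because it attains equality in \eqref{eq:Bpriv} in both orders. For every such $f$, the largest coefficient of a private quantum channel is therefore that of this classical four-letter mechanism.

\end{document}
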